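\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Jord}{Jord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\s{\sigma}
\def\vp{\varphi}
\def\e{\varepsilon}
\def\fa{\mathfrak a}

\begin{document}
\title[$R$--groups for $GSpin$ groups without $L$--functions]{$R$--groups and parameters for $GSpin$ groups\\ without $L$--functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ban and Goldberg that the Knapp-Stein and Arthur $R$--groups of $GSpin_{2n+1}(F)$ are isomorphic, for $F$ a $p$--adic field. Starting from the same description of Langlands parameters, we replace the theory of $L$--functions by a dimension count for one auxiliary discrete series. We also give brief proofs of their results on the structure of $R$--groups, multiplicity one, and elliptic representations.
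\end{abstract}
\maketitle

\section*{Introduction}
This paper concerns the representations of $p$--adic general spin groups which are parabolically induced from discrete series. Ban and Goldberg \cite{BG2} computed their $R$--groups, and proved that for $GSpin_{2n+1}$ these can be read off from the Langlands parameter. Our purpose is to simplify the proof of that theorem.

Let $F$ be a $p$--adic field of characteristic zero, $G$ a split reductive group over $F$, and $P=MN$ a parabolic subgroup. If $\pi$ is a discrete series of $M$, the decomposition of $\Ind_P^G\pi$ is governed by the Knapp-Stein group $R(\pi)\simeq W(\pi)/W'$ \cite{Si1}. Here $W(\pi)$ is the stabilizer of $\pi$ in the Weyl group, and $W'$ is generated by the reflections at which a rank one Plancherel measure vanishes. From the centralizer of the parameter $\vp$ of $\pi$, Arthur \cite{Ar1} built a second quotient $R_{\vp,\pi}$, and conjectured that $R(\pi)\simeq R_{\vp,\pi}$. For classical groups this is treated in \cite{BZh,BG1,Ar3}.

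The difficulty is a question of parity. Let $\tau$ be a discrete series of $GSpin_{2m+1}(F)$, and let $\rho$ be a supercuspidal representation of a general linear group, self-dual up to the central character of $\tau$. Among the generalized Steinberg representations $\delta(\rho,a)$, one must show that reducibility of $\delta(\rho,a)\rtimes\tau$ occurs for exactly one parity of $a$, and that this is the parity for which the parameter of $\delta(\rho,a)$ is symplectic. The proof in \cite{BG2} reduces to maximal Levi subgroups and treats the Siegel and non-Siegel cases separately. It uses Shahidi's theory of $L$--functions and reducibility \cite{Sh}, a comparison of two Langlands-Shahidi $\gamma$--factors, Henniart's theorem on symmetric square $L$--functions \cite{Hen2}, the structure of generic discrete series, and explicit centralizers. The other approaches known to us also pass through $L$--functions, either in a formula for the Plancherel measure \cite{Sh,Ar3} or in the parity condition on Jordan blocks \cite{BG1,Mo2}.

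We show that the parity is already forced by the description of parameters by Jordan blocks from which \cite{BG2} starts. Let $\tau_0$ be the supercuspidal representation of a $GSpin$ group underlying $\tau$. A telescoping sum shows that at most one parity gives reducibility, and that it depends only on $\rho$ and $\tau_0$. So we may test it on a discrete series $\tau'$ of a larger group, built from $\tau_0$ and one or two copies of $\rho$. The parameter of $\tau'$ has larger dimension than that of $\tau_0$, so it has a block involving $\rho$, and every block is symplectic. This settles the parity (cf.\ Proposition \ref{parity}). Schur's lemma, applied to the Lie algebra of the dual group, then gives $R(\pi)\simeq R_{\vp,\pi}$ for all Levi subgroups and all discrete series at once (cf.\ Theorem \ref{main}). Besides the parameters, we use only general facts on Plancherel measures and Jacquet modules which were known by 1980.

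As in \cite{BG2}, the parameters themselves are taken as given, and we make no claim to simplify their construction. We do show that their description by Jordan blocks need not be assumed. It follows from two formal properties of the correspondence, neither of which mentions reducibility (cf.\ Proposition \ref{formal}).

The closest antecedent of our argument is due to M\oe glin, who passes to the same auxiliary discrete series, and uses its endoscopic transfer, to prove that reducibility points are half-integers (\cite[\S3.1]{Mo2}; see also \cite{Mo1}). Computing Jordan blocks from Plancherel measures goes back to M\oe glin and Tadi\'c \cite{MT}, and constructing discrete series by comparing Jacquet modules is the method of Tadi\'c \cite{Ta}. The comparison of $W'$ with the roots of the centralizer underlies Arthur's formulation \cite{Ar1}. For related work on Plancherel measures and discrete parameters, see \cite[Appendix A]{HSX}.

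Section 1 fixes notation and states the facts we quote. Sections 2 and 3 recover the remaining principal results of \cite{BG2}, on the structure of $R(\pi)$ and on the elliptic spectrum. Section 4 proves the isomorphism of $R$--groups. It depends only on Section 1.

\section{Preliminaries}
Let $G=G_n$ be the group of $F$--points of the split group $GSpin_{2n+1}$ or $GSpin_{2n}$, with $G_0=F^\times$. Up to an automorphism of $G$, a Levi subgroup has the form
$$M=GL_{n_1}(F)\times\cdots\times GL_{n_r}(F)\times G_m,$$
with $m\neq1$ in the even case \cite{As}. We fix a (unitary) discrete series $\pi=\s_1\otimes\cdots\otimes\s_r\otimes\tau$ of $M$. Let $\omega=\omega_\tau$ be the character by which the central subgroup $F^\times$ of $G_m$ acts on $\tau$. For a representation $\s$ of a general linear group, put $\s^*=\tilde\s\otimes(\omega\circ\det)$.

We write $\times$ and $\rtimes$ for normalized parabolic induction, and $\nu=|\det|$. The letter $\rho$ always denotes an irreducible unitary supercuspidal representation of a general linear group. For a positive integer $a=2k+1$, let $\delta(\rho,a)$ be the irreducible subrepresentation of $\nu^k\rho\times\nu^{k-1}\rho\times\cdots\times\nu^{-k}\rho$. These are the discrete series of general linear groups, and $\delta(\rho,a)^*\simeq\delta(\rho^*,a)$ \cite{Ze}.

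It is convenient to use indices $u,v\in\{\pm1,\dots,\pm r\}$, with $n_{-i}=n_i$ and $\s_{-i}=\s_i^*$. Up to positive multiples, the roots of the split component of $M$ are among the $e_u-e_v$ $(u\ne\pm v)$ and the $e_u$, where $e_{-i}=-e_i$. The group $W_M=N_G(M)/M$ consists of signed permutations $w$ with $n_{w(u)}=n_u$. We write $C_i$ for the sign change at $i$, and call $w$ \emph{even} if the sum of the $n_i$ with $i>0>w(i)$ is even. We call $\tau$ \emph{exceptional} if $G=GSpin_{2n}(F)$ and either $m=0$ or $\tau$ is not fixed by the outer automorphism coming from $O_{2m}$. The action of $W_M$ on $M$ (see \cite{As}) shows that the stabilizer of $\pi$ is
\begin{equation}\label{stab}
W(\pi)=\{w\mid \s_{w(u)}\simeq\s_u\text{ for all }u,\text{ and $w$ is even if $\tau$ is exceptional}\}.
\end{equation}

A reduced root $\alpha$ determines a reflection $s_\alpha$, a Levi subgroup $M_\alpha$ in which $M$ is maximal, and a Plancherel measure $\mu_\alpha$. For a maximal Levi subgroup with two factors, $\mu(s,\s\otimes\tau)$ denotes the Plancherel measure at $\nu^s\s\otimes\tau$. We quote three facts.

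\begin{enumerate}
\item[(M1)] (Harish-Chandra; see \cite{Si2,Wa}.) The function $\mu_\alpha$ is regular at $\pi$. If $s_\alpha\notin W(\pi)$, then $\mu_\alpha(\pi)\ne0$ and $\Ind^{M_\alpha}\pi$ is irreducible. If $s_\alpha\in W(\pi)$, then $\mu_\alpha(\pi)=0$ if and only if $\Ind^{M_\alpha}\pi$ is irreducible.
\item[(M2)] (\cite{Si4}, \cite[IV.3]{Wa}.) Let $M$ be maximal, and let $\pi$ embed in the representation induced from an irreducible supercuspidal $\pi_0$ of a Levi subgroup $L\subset M$. As a function of the unramified character $\chi$ of $M$, the measure $\mu(\pi\otimes\chi)$ is a nonzero constant times $\prod_\beta\mu_\beta(\pi_0\otimes\chi)$. Here $\beta$ runs over the reduced roots in $N$ of the split component of $L$.
\item[(M3)] (\cite[\S1]{Si3}, \cite{BZ}.) On the real line, the divisor of $\mu(s,\rho\otimes\rho')$ is $2[0]-[1]-[-1]$ if $\rho\simeq\rho'$, and is zero otherwise. Let $\tau_0$ be an irreducible supercuspidal representation of an odd $GSpin$ group with central character $\omega$, and let $\rho\simeq\rho^*$. There is a unique real $x\geq0$ for which $\nu^x\rho\rtimes\tau_0$ reduces, and the divisor of $\mu(s,\rho\otimes\tau_0)$ on the real line is $2[0]-[x]-[-x]$.
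\end{enumerate}
We assume nothing about the value of $x$, not even that $2x\in\Z$.

Let $\Delta'$ be the set of reduced roots, of either sign, with $\mu_\alpha(\pi)=0$. Unitary induction is irreducible for discrete series of general linear groups \cite{Ze}, so (M1) gives
\begin{equation}\label{delta}
\begin{aligned}
e_u-e_v\in\Delta'&\iff\s_u\simeq\s_v,\\
e_i\in\Delta'&\iff C_i\in W(\pi)\text{ and }\s_i\rtimes\tau\text{ is irreducible}.
\end{aligned}
\end{equation}
Let $W'=\langle s_\alpha\mid\alpha\in\Delta'\rangle$, and let $R(\pi)$ be the subgroup of $W(\pi)$ preserving the set of positive roots in $\Delta'$. Then $W(\pi)=R(\pi)\ltimes W'$, and the commuting algebra of $\Ind_P^G\pi$ is the group algebra of $R(\pi)$ twisted by a cocycle \cite{Si1,Ar2}.

\section{$R$--groups for $GSpin$ groups}
Let $d_1$ be the number of classes among $\s_1,\dots,\s_r$ for which $\s_i\rtimes\tau$ reduces. If $\tau$ is exceptional, let $d_2$ be the number of classes with $n_i$ odd and $\s_i\simeq\s_i^*$. Otherwise put $d_2=0$. By \eqref{stab} and \eqref{delta}, the set
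$$\Omega=\{i>0\mid \s_i\simeq\s_i^*,\ e_i\notin\Delta',\text{ and }\s_j\not\simeq\s_i\text{ for all }j>i\}$$
has $d_1+d_2$ elements. The next proof is a form of the argument of Keys \cite{Ke,Go} which needs no division into cases.

\begin{theorem}\label{structure}
We have $R(\pi)=W(\pi)\cap\langle C_i\mid i\in\Omega\rangle$. Hence $R(\pi)\simeq\Z_2^{d_1}$ if $d_2=0$, and $R(\pi)\simeq\Z_2^{d_1+d_2-1}$ otherwise.
\end{theorem}

\begin{proof}
Order the indices by $1\succ\cdots\succ r\succ-r\succ\cdots\succ-1$, so that $e_u-e_v$ is positive when $u\succ v$. Let $w\in R(\pi)$, and let $U$ be a class of indices under the relation $\s_u\simeq\s_v$. Then $w$ permutes $U$. By \eqref{delta}, it preserves the order of any two elements of $U$ which are not opposite. If $U\neq-U$, it therefore fixes $U$ pointwise. If $U=-U$, let $i$ be the largest integer in $U$. Then $i$ lies between the members of every opposite pair other than $\pm i$, so $w$ preserves their order too, and it fixes every element of $U\setminus\{\pm i\}$. If $w(i)=-i$, then $e_i\notin\Delta'$, so $i\in\Omega$.

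Conversely, a product of sign changes at indices $i\in\Omega$ makes negative only the positive roots $e_i$ and $e_i\pm e_j$ with $j>i$, and none of these is in $\Delta'$. The order of $R(\pi)$ now follows from \eqref{stab}.
\end{proof}

\section{Elliptic representations}
We first dispose of the cocycle.

\begin{lemma}
The commuting algebra of $\Ind_P^G\pi$ is $\C[R(\pi)]$. In particular, $\Ind_P^G\pi$ is multiplicity free.
\end{lemma}

\begin{proof}
The class of the cocycle is the obstruction to extending $\pi$ to the inverse image of $R(\pi)$ in $N_G(M)$ \cite[\S2]{Ar2}. We construct an extension. Write the quadratic space of $G$ as $E_0\perp E_1\perp\cdots\perp E_r$, where $G_m=GSpin(E_0)$ and $E_i$ is hyperbolic of dimension $2n_i$. For $i>0$, let $K_i\subset GPin(E_i)$ be generated by $GL_{n_i}(F)\times F^\times$ and, if $i\in\Omega$, by a product of $n_i$ vectors which exchanges the two isotropic halves of $E_i$. Let $K_0=G_m$ if $n_i$ is even for all $i\in\Omega$. Otherwise let $K_0$ be the stabilizer of $\tau$ in $GPin(E_0)$. By Theorem \ref{structure}, the group $K=K_0K_1\cdots K_r$ contains the inverse image of $R(\pi)$.

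The representations $\s_i\otimes\omega$ and $\tau$ extend to $K_i$ and $K_0$, since they are invariant representations of subgroups of index at most two. Elements of different $K_i$ commute, except that two odd elements anticommute. Odd elements occur only if some $i\in\Omega$ has $n_i$ odd. In that case $\s_i\simeq\s_i^*$ makes $\omega^{n_i}$ the square of the central character of $\s_i$, so $\omega(-1)=1$. Thus the tensor product of the extensions always defines a representation of $K$.
\end{proof}

The components $\pi_\kappa$ of $\Ind_P^G\pi$ are therefore indexed by the characters $\kappa$ of $R(\pi)$. Let $\Theta^e_\kappa$ be the character of $\pi_\kappa$ on the regular elliptic set, and put $C_0=C_1\cdots C_r$.

\begin{theorem}
The components $\pi_\kappa$ are elliptic if and only if $d_1+d_2=r$ and $d_2$ is even, and then $\Theta_\kappa^e=\kappa(C_0)\Theta_1^e$. They are irreducibly induced from elliptic tempered representations of Levi subgroups (possibly $G$) if and only if $d_2$ is even or $d_2=1$.
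\end{theorem}

\begin{proof}
Let $\fa_w$ be the fixed space of $w\in R(\pi)$ in $\fa_M/\fa_G$. For an abelian $R$--group with trivial cocycle, Arthur \cite[\S2]{Ar2} and Herb \cite[\S1]{Her} prove the following. The components are elliptic exactly when some $\fa_w$ is zero. They are irreducibly induced from elliptic representations exactly when some $\fa_w$ is contained in all the others. Finally, $\sum_\kappa\kappa(w)\Theta^e_\kappa=0$ whenever $\fa_w\ne0$.

For $w=\prod_{i\in B}C_i$, the space $\fa_w$ is defined by $e_i=0$ for $i\in B$. So the first condition says $C_0\in R(\pi)$, and the second says that the sets $B$ which occur have a largest member. Theorem \ref{structure} turns these into the stated conditions. The character identity follows by Fourier inversion.
\end{proof}

\section{Parameters and $R$--groups}
From now on $G_n=GSpin_{2n+1}(F)$, so that $\hat G=GSp_{2n}(\C)$. Let $W_F'=W_F\times SL_2(\C)$, and let $S_a$ be the irreducible representation of $SL_2(\C)$ of dimension $a$.

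\subsection{Parameters and Jordan blocks}
The correspondence $\s\mapsto\vp_\s$ of \cite{HT,Hen1} identifies discrete series of general linear groups with irreducible representations of $W_F'$ which are bounded on $W_F$. It respects duals and twists, and $\vp_{\delta(\rho,a)}=\vp_\rho\otimes S_a$. If $\s\simeq\s^*$, then $\vp_\s$ carries a nonzero bilinear form with multiplier $\omega$, unique up to a scalar. We call $\vp_\s$ \emph{orthogonal} or \emph{symplectic} according as this form is symmetric or alternating. For $\rho\simeq\rho^*$, the type of $\vp_\rho\otimes S_a$ alternates with $a$, because that of $S_a$ does.

Let $\Jord(\tau)$ be the set of pairs $(\rho,a)$ such that $\delta(\rho,a)\rtimes\tau$ is irreducible, while $\delta(\rho,b)\rtimes\tau$ reduces for some $b\equiv a \pmod 2$. By (M1), such a pair has $\rho\simeq\rho^*$. We work with the following description of the Langlands parameters.

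\begin{enumerate}
\item[(J)] For every $m\ge0$, the parameter of a discrete series $\tau$ of $G_m$ is a homomorphism $\vp_\tau:W_F'\to GSp_{2m}(\C)$ with multiplier $\omega_\tau$, whose underlying representation is $\bigoplus_{(\rho,a)\in\Jord(\tau)}\vp_\rho\otimes S_a$.
\end{enumerate}

This is the setting of \cite{BG2}. There (J) is taken as given for generic $\tau$, and the other discrete series are reached through the conjecture that tempered packets have generic members \cite[\S9]{Sh}. That step replaces $\tau$ by a generic representation with the same parameter and the same reducibility, hence the same Jordan blocks, and so it gives (J) for all $\tau$. M\oe glin \cite{Mo2} obtains (J) by twisted endoscopy; see \cite[Theorem 2.1]{AMS} and \cite[\S1.1]{EH} for the present state of that construction. Remark \ref{generic} and Proposition \ref{formal} give two alternatives to assuming (J).

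The summands in (J) are distinct, and each is its own dual twisted by $\omega$. They are therefore mutually perpendicular, and \emph{each summand is symplectic}. In particular, the centralizer of $\vp_\tau$ is finite modulo scalars.

\subsection{Reducibility and parity}
Choose an embedding
\begin{equation}\label{support}
\tau\hookrightarrow\nu^{y_1}\rho_1\times\cdots\times\nu^{y_l}\rho_l\rtimes\tau_0,
\end{equation}
with the $y_i$ real and $\tau_0$ supercuspidal. We say that $\tau$ lies over $\tau_0$. Both have central character $\omega$. Fix $\rho\simeq\rho^*$, and let $x$ be as in (M3). Let $f_\tau(t)$ be the number of times $t$ occurs in the list formed by the numbers $y_i$ and $-y_i$ with $\rho_i\simeq\rho$. This is an even function with finite support.

\begin{lemma}\label{order}
Let $a=2k+1$. Put $\e(a)=0$ if $x\in\{-k,-k+1,\dots,k\}$, and $\e(a)=1$ otherwise. Then
$$\tfrac12\ord_{s=0}\mu(s,\delta(\rho,a)\otimes\tau)=\e(a)+f_\tau(k)-f_\tau(k+1).$$
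\end{lemma}

\begin{proof}
Let $j,j'$ run over $\{-k,-k+1,\dots,k\}$. By (M2), the measure is a constant times
$$\prod_j\mu(s+j,\rho\otimes\tau_0)\prod_{j<j'}\mu(2s+j+j',\rho\otimes\rho)\prod_{i,j}\mu(s+j-y_i,\rho\otimes\rho_i)\,\mu(s+j+y_i,\rho\otimes\rho_i^*).$$
We read off the orders at $s=0$ from (M3). The first product has order $2\e(a)$ for odd $a$, and $2\e(a)-2$ for even $a$. There are $\lfloor a/2\rfloor$ pairs $j<j'$ with sum $0$, and $\lfloor(a-1)/2\rfloor$ with each of the sums $1$ and $-1$. So the second product has order $0$ for odd $a$, and $2$ for even $a$. The third has order
\[
\sum_j\bigl(2f_\tau(j)-f_\tau(j-1)-f_\tau(j+1)\bigr)=2f_\tau(k)-2f_\tau(k+1).\qedhere
\]
\end{proof}

We next construct the auxiliary discrete series. For a real sequence $y=(y_1,\dots,y_l)$, put $I(y)=\nu^{y_1}\rho\times\cdots\times\nu^{y_l}\rho\rtimes\tau_0$. An \emph{exponent} of a subquotient of $I(y)$ is a sequence $z$ such that $\nu^{z_1}\rho\otimes\cdots\otimes\nu^{z_l}\rho\otimes\tau_0$ occurs in its normalized Jacquet module. We count exponents with multiplicity, and use the same term for general linear groups. The following rules are standard \cite{BZ,Ca}.
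\begin{itemize}
\item The exponents of $I(y)$ are the signed permutations of $y$. Each nonzero subquotient has an exponent, and each nonzero subrepresentation has the exponent $y$.
\item If $\theta$ and $\xi$ have the single exponents $(y_1,\dots,y_l)$ and $z$, then the exponents of $\theta\rtimes\xi$ are the shuffles of $(y_1,\dots,y_j)$, $(-y_l,\dots,-y_{j+1})$ and $z$, for $0\le j\le l$.
\item An irreducible subquotient is a discrete series if all partial sums $z_1+\cdots+z_j$ of all its exponents are positive.
\end{itemize}

\begin{lemma}\label{aux}
Let $z=(x)$ if $x>0$, and $z=(1,0)$ if $x=0$. Then $I(z)$ has an irreducible subrepresentation $\tau'$ whose only exponent is $z$. It is a discrete series.
\end{lemma}

\begin{proof}
If $x>0$, then $I(x)$ is reducible and has just two exponents, so any irreducible subrepresentation will do.

Let $x=0$. Then $I(0)=T_1\oplus T_2$, so $I(1,0)=Y_1\oplus Y_2$ with $Y_i=\nu\rho\rtimes T_i$. The subrepresentation $X=\nu^{1/2}\delta(\rho,2)\rtimes\tau_0$ of $I(1,0)$ has exponents
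$$(1,0),\quad(1,0),\quad(0,1),\quad(0,-1).$$
Thus $(1,0)$ is not an exponent of $I(1,0)/X$. It is an exponent of each $Y_i$, so both $X\cap Y_i$ are nonzero. One of these two intersections lacks $(0,1)$. Since $I(1)$ is irreducible, taking Jacquet modules in stages shows that $(0,1)$ and $(0,-1)$ occur equally often in any subquotient. So this intersection has only the exponent $(1,0)$, and we take $\tau'$ inside it.
\end{proof}

\begin{proposition}\label{parity}
Let $\s$ be a discrete series of a general linear group, and $\tau$ a discrete series of $G_m$. Then $\mu(0,\s\otimes\tau)=0$ if and only if $\vp_\s$ is orthogonal or occurs in $\vp_\tau$.
\end{proposition}

\begin{proof}
Both conditions fail unless $\s\simeq\s^*$, so let $\s=\delta(\rho,a)$ with $\rho\simeq\rho^*$. Call a positive integer $b$ \emph{good} if $b-(2x+1)\in2\Z$. We do not yet know that good integers exist.

Let $\xi$ be any discrete series over $\tau_0$. For large $b$, Lemma \ref{order} and (M1) show that $\delta(\rho,b)\rtimes\xi$ reduces exactly when $b$ is good. It cannot reduce for any $b$ which is not good. For then all large $b'\equiv b\pmod2$ would give Jordan blocks $(\rho,b')$ of $\xi$, whereas $\Jord(\xi)$ is finite by (J). Hence
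\begin{equation}\label{jord}
(\rho,b)\in\Jord(\xi)\iff b\text{ is good and }\delta(\rho,b)\rtimes\xi\text{ is irreducible}.
\end{equation}
Taking $\xi=\tau$, we see that $\mu(0,\s\otimes\tau)=0$ if and only if $a$ is not good or $\vp_\s$ occurs in $\vp_\tau$. It remains to show that $a$ is good exactly when $\vp_\rho\otimes S_a$ is symplectic.

Take $\tau'$ from Lemma \ref{aux}. For $\rho'\not\simeq\rho$, the representations $\tau'$ and $\tau_0$ have the same blocks $(\rho',b)$. Indeed, if $\rho'\simeq\rho'^*$ this is Lemma \ref{order} for $\rho'$, where $f_{\tau'}=f_{\tau_0}=0$, and otherwise there are no such blocks. But $\dim\vp_{\tau'}>\dim\vp_{\tau_0}$, so $\tau'$ has a block $(\rho,b)$. This $b$ is good by \eqref{jord}, and $\vp_\rho\otimes S_b$ is symplectic because it is a summand of $\vp_{\tau'}$. So each of the two conditions on $a$ is equivalent to $a\equiv b\pmod 2$.
\end{proof}

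\subsection{The Arthur $R$--group}
Let $\vp:W_F'\to\hat M\subset\hat G=GSp(V)$ be the parameter of $\pi$. Then $V=V_0\oplus\bigoplus_uV_u$, where $\hat M$ is the stabilizer of the summands, and $W_F'$ acts on $V_0$ by $\vp_\tau$ and on $V_u$ by $\vp_{\s_u}$. The centralizer $S_\vp$ of the image of $\vp$ in $\hat G$ is reductive. Let $T$ be the connected center of $\hat M$. Since $Z_{\hat G}(T)=\hat M$ and $(S_\vp\cap\hat M)^\circ=T$, it is a maximal torus of $S_\vp^\circ$.

Let $W_\vp$ and $W_\vp^\circ$ be the Weyl groups of $T$ in $S_\vp$ and in $S_\vp^\circ$. They are subgroups of $N_{\hat G}(\hat M)/\hat M$, which the map $\alpha\mapsto\check\alpha$ identifies with $W_M$. Arthur's group is
$$R_{\vp,\pi}=\bigl(W_\vp\cap W(\pi)\bigr)\big/\bigl(W^\circ_\vp\cap W(\pi)\bigr).$$

\begin{theorem}\label{main}
Let $M$ be any Levi subgroup of $GSpin_{2n+1}(F)$, and let $\pi$ be any discrete series of $M$, with parameter $\vp$. Then $\alpha\mapsto\check\alpha$ identifies $W(\pi)$ with $W_\vp$ and $W'$ with $W_\vp^\circ$. It therefore induces an isomorphism $R(\pi)\simeq R_{\vp,\pi}$.
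\end{theorem}

\begin{proof}
The group $W_\vp$ is the stabilizer of the $\hat M$--conjugacy class of $\vp$. An element $w\in W_M$ has a representative in $Sp(V)$ which permutes the $V_u$ and is the identity on $V_0$. So $w\in W_\vp$ if and only if $V_{w(u)}\simeq V_u$ for all $u$. By \eqref{stab}, this gives $W_\vp=W(\pi)$.

The group $W_\vp^\circ$ is generated by the reflections in the roots of $S_\vp^\circ$. These roots are the nonzero weights of $T$ on the $W_F'$--invariants of $\mathfrak{sp}(V)=\Sym^2V\otimes\omega^{-1}$. The nonzero weight spaces of $\mathfrak{sp}(V)$ are
$$\Hom(V_v,V_u)\quad(u\neq\pm v),\qquad\Hom(V_0,V_u),\qquad\Sym^2V_u\otimes\omega^{-1}.$$
The reflection attached to the first is $s_{e_u-e_v}$. By Schur's lemma this space has invariants exactly when $\s_u\simeq\s_v$, that is, when $e_u-e_v\in\Delta'$. The reflection attached to the other two is $s_{e_u}$. One of them has invariants exactly when $\vp_{\s_u}$ occurs in $\vp_\tau$ or is orthogonal. By Proposition \ref{parity}, this means $e_u\in\Delta'$. So $W_\vp^\circ$ and $W'$ are generated by the same reflections.
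\end{proof}

\subsection{Other descriptions of the parameters}
The proof of the theorem is now complete. We close with two variations on its starting point.

\begin{remark}\label{generic}
For generic $\pi$, we need (J) only for generic discrete series. Indeed, we applied it only to $\tau$, $\tau_0$ and $\tau'$. By \cite{Ro}, $\tau_0$ is generic, and the reducible standard module $I(x)$ or $X$ of Lemma \ref{aux} has a generic constituent. The Langlands quotient of a reducible standard module is never generic \cite{HM,HO}. Here that quotient accounts for the exponent $(-x)$, or for $(0,-1)$ and $(0,1)$. So the generic constituent has only the exponent $z$, and can serve as $\tau'$.
\end{remark}

Call a parameter into $GSp_{2m}(\C)$ \emph{discrete} if it is a sum of distinct irreducible symplectic representations. Given $\vp_\tau$, define a representation of $W_F$ by $\lambda_\tau(g)=\vp_\tau\bigl(g,\operatorname{diag}(|g|^{1/2},|g|^{-1/2})\bigr)$.

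\begin{proposition}\label{formal}
Suppose every discrete series $\tau$ of every $G_m$ is assigned a discrete parameter $\vp_\tau$ with multiplier $\omega_\tau$. Suppose this is compatible with supercuspidal support, in the sense that \eqref{support} implies
$$\lambda_\tau\simeq\lambda_{\tau_0}\oplus\bigoplus_i\bigl(|\cdot|^{y_i}\vp_{\rho_i}\oplus|\cdot|^{-y_i}\vp_{\rho_i^*}\bigr).$$
Then {\rm(J)} holds, and hence so does Theorem \ref{main}.
\end{proposition}

\begin{proof}
Lemmas \ref{order} and \ref{aux} did not use (J). Fix $\tau_0$ and $\rho\simeq\rho^*$. For a discrete series $\xi$ over $\tau_0$ and $a=2k+1$, let $h_\xi(a)\in\{0,1\}$ be the multiplicity of $\vp_\rho\otimes S_a$ in $\vp_\xi$. It is the multiplicity of $|\cdot|^k\vp_\rho$ in $\lambda_\xi$ minus that of $|\cdot|^{k+1}\vp_\rho$. Therefore
\begin{equation}\label{mult}
h_\xi(a)-h_{\tau_0}(a)=f_\xi(k)-f_\xi(k+1).
\end{equation}
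Since $|\cdot|^x\vp_\rho$ occurs in $\lambda_{\tau'}$, some $\vp_\rho\otimes S_b$ with $b$ good occurs in $\vp_{\tau'}$, and so is symplectic. If $a$ is not good, it follows that $\vp_\rho\otimes S_a$ is orthogonal, and $h_\xi(a)=0$ for all $\xi$. As $\e(a)=1$, Lemma \ref{order} and \eqref{mult} show that $\delta(\rho,a)\rtimes\xi$ is irreducible.

Now let $a$ be good. We claim $h_{\tau_0}(a)=\e(a)$. Put
$$y=\begin{cases}(k+1,k+2,\dots,x)&\text{if }k<x,\\ (k,k-1,\dots,x)&\text{if }k\geq x\text{ and }k>0,\\(1,0)&\text{if }k=x=0.\end{cases}$$
Then $y=(y_1,\dots,y_j,z)$ for some $j\ge0$, with $z$ as in Lemma \ref{aux}. The irreducible subrepresentation $\theta$ of the product of all the $\nu^{y_i}\rho$ has the single exponent $y$ \cite{Ze}. Consider the subrepresentations $X'=\theta\rtimes\tau_0$ and $Y'=\nu^{y_1}\rho\times\cdots\times\nu^{y_j}\rho\rtimes\tau'$ of $I(y)$. The exponent $y$ occurs equally often in $X'$ and in $I(y)$, namely once if $x>0$ and twice if $x=0$. It also occurs in $Y'$, so $X'\cap Y'\neq0$. Every exponent of $Y'$ has $z$ as a subsequence, and $y$ is the only exponent of $X'$ which does. Hence $X'\cap Y'$ contains a discrete series $\xi$. For this $\xi$, the right side of \eqref{mult} is $-1$ if $k<x$, and $1$ otherwise. Since both multiplicities are $0$ or $1$, the claim follows.

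For good $a$ and any $\tau$ over $\tau_0$, Lemma \ref{order} and \eqref{mult} now give
$$\ord_{s=0}\mu(s,\delta(\rho,a)\otimes\tau)=2h_\tau(a).$$
This vanishes for large good $a$. So, for either parity, $(\rho,a)\in\Jord(\tau)$ if and only if $h_\tau(a)=1$, which is (J).
\end{proof}

\end{document}
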